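\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\CC{{\mathbb C}}
\def\cH{{\cal H}}
\def\cU{{\cal U}}
\def\cV{{\cal V}}
\def\Sc{S\!c}
\def\act{\triangleright}
\def\refname{On the literature}
\def\qed{\hfill\rule{5pt}{5pt}\par\medskip}
\def\proof{\noindent{\bf Proof:} }
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\title{\sf On a Factorization of Casimir's Ghost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Scasimir of $osp(1|2n)$ is the top coefficient of a product
of $n$ commuting quadratic factors in Grassmann variables. One identity,
proved by a polynomial division, shows that it anticommutes with the
fermionic generators and also gives the twisted adjoint action on all their
antisymmetrized products. The theorem of Arnaudon, Bauer and Frappat follows
by a short and elementary argument.
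\end{abstract}

\section{On $osp(1|2n)$ and its ghost\label{s:intro}}

The enveloping algebra of $osp(1|2)$ has long been known to contain an even
element that anticommutes with the odd generators \cite{PR,Pin,Les}.
Arnaudon, Bauer and Frappat \cite{ABF} and, independently, Musson \cite{Mus}
found such an element, the Scasimir, for every $osp(1|2n)$. In \cite{ABF} it
spans the trivial summand of a module $\Omega$ for a twisted adjoint action.
The stability of $\Omega$ is obtained there from four reordering
calculations, its decomposition from a recursive construction and complete
reducibility, and the coefficients of the Scasimir from a recurrence and a
differential equation.

Two more conceptual proofs have appeared since. Gorelik \cite{Gor} identified
the twisted module generated by $1$ with an induced module, and obtained the
invariant from an isomorphism between induction and coinduction. Duflo and
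Petracci \cite{DP} obtained a formula for it from the Jacobian of the
exponential map of a formal symmetric superspace. Both treatments cover all
Lie superalgebras satisfying a unimodularity condition, and the theory now
extends to supersymmetric spaces \cite{RSSS}.

Our aim is to show that $osp(1|2n)$ needs none of these tools. Let $X$ be the
sum of the fermionic generators with Grassmann coefficients, and $q$ the
invariant quadratic form in these $2n$ coefficients. The Scasimir is the
coefficient of the top monomial in
\begin{equation}
  f=\Big(X^2-\frac{q}{4}\Big)\Big(X^2-\frac{9q}{4}\Big)\cdots
    \Big(X^2-\frac{(2n-1)^2q}{4}\Big).
  \label{e:product}
\end{equation}
Indeed, the anticommutator of this coefficient with a fermionic generator
turns out to be a derivative of $Xf$. But $Xf$ has degree $2n+1$ in $2n$
Grassmann variables, so it is zero.

Several ingredients are borrowed. The generic element $X$, and the idea of
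reducing a commutation rule to an equation in commuting variables, are used
in \cite{DP}. Exterior calculus is a standard tool for Capelli elements and
Pfaffians \cite{IU}. The polynomials we use are the classical central
factorials \cite{Ste}, which also occur in that subject \cite{Ito}. A
different product, the invariant of $\cU(osp(1|2n))$ modulo the left ideal
generated by $sp(2n)$, goes back to Djokovi\'c and Hochschild \cite{DH}. We
have not found (\ref{e:product}), or the identity (\ref{e:key}) behind it, in
the literature.

Section \ref{s:action} states the theorem. Section \ref{s:key} proves the
identity, from which the stability of $\Omega$ and the Scasimir are read off.
We decompose $\Omega$ in section \ref{s:omega} and the whole enveloping
algebra in section \ref{s:whole}. Section \ref{s:sc} recovers the
coefficients and the square of the Scasimir.

\bigskip

We work over $\CC$, with the generators of \cite{ABF}. Latin indices $a,b,c$
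run from $1$ to $2n$, Greek ones from $1$ to $n$, and $\bar\alpha=\alpha+n$.
The enveloping algebra $\cU=\cU(osp(1|2n))$ is generated by odd elements
$\sigma_a$, with
\begin{equation}
  \sigma_{ab}=\{\sigma_a,\sigma_b\},\qquad
  [\sigma_a,\sigma_{bc}]=-g_{ab}\sigma_c-g_{ac}\sigma_b .
  \label{e:rel}
\end{equation}
Here $g_{\bar\alpha\alpha}=-g_{\alpha\bar\alpha}=1$ and the other $g_{ab}$
vanish. The $\sigma_{ab}$ span $sp(2n)$. Weights are taken with respect to
the basis $H_\alpha=-\sigma_{\alpha\bar\alpha}$ of a Cartan subalgebra $\cH$,
so that $\sigma_\alpha$ and $\sigma_{\bar\alpha}$ have weights
$\epsilon_\alpha$ and $-\epsilon_\alpha$. The positive root vectors are
generated by the simple ones, which are $\sigma_n$ and the
$\sigma_{\alpha\,\overline{\alpha+1}}$ for $\alpha<n$. We put
$\rho_\alpha=n-\alpha+\frac12$ and, for $0\le j\le n$, we write $\cV_j$ for
the simple module of highest weight
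$\varpi_j=\epsilon_1+\dots+\epsilon_j$, disregarding its parity.

The proof of the theorem uses the Poincar\'e--Birkhoff--Witt (PBW) theorem
and the rudiments of highest weight theory \cite{Book}. Among the latter is
the fact that the quadratic Casimir $C$, suitably normalized, acts on a
module of highest weight $\lambda$ by
$\sum_\alpha\lambda_\alpha(\lambda_\alpha+2\rho_\alpha)$.

\section{On the twisted action\label{s:action}}

For $u\in\cU$ of parity $|u|$, set
\[
  \sigma_a\act u=\sigma_au+(-1)^{|u|}u\sigma_a,\qquad
  \sigma_{ab}\act u=[\sigma_{ab},u].
\]
This is an action of $osp(1|2n)$. In
$\sigma_a\act(\sigma_b\act u)+\sigma_b\act(\sigma_a\act u)$ the mixed terms
cancel and leave $[\sigma_{ab},u]$, and the other relations hold because
$[\sigma_{ab},\cdot\,]$ is an even derivation.

Let
\[
  [a_1\dots a_m]=\sum_{\pi\in\mathfrak S_m}\mathrm{sgn}(\pi)\,
  \sigma_{a_{\pi(1)}}\cdots\sigma_{a_{\pi(m)}} .
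\]
For $I\subset\{1,\dots,2n\}$, write $[I]$ for the bracket of the elements of
$I$ in increasing order, with $[\emptyset]=1$. The $[I]$ are linearly
independent by PBW, and $\Omega$ denotes their span. Let $A_{2n-2k}$ be the
sum of the $\binom nk$ brackets obtained from $[1\,\bar1\dots n\,\bar n]$ by
deleting $k$ pairs $\alpha,\bar\alpha$. Finally, let $h$ be the
Harish-Chandra projection onto $\cU(\cH)$. An element $u$ of weight zero acts
on any highest weight vector of weight $\lambda$ by the scalar
$h(u)(\lambda)$.

\begin{theo}[\cite{ABF}]\label{t:main}
For the action $\act$, the following statements hold.
\begin{enumerate}
\item[(i)] $\Omega$ is a submodule of $\cU$.
\item[(ii)] $\Omega$ contains a nonzero even element $\Sc$ that anticommutes
  with every $\sigma_a$. Hence $\Sc$ commutes with every $\sigma_{ab}$, and
  $\Sc^2$ is central.
\item[(iii)] $\Omega\simeq\cV_0\oplus\cV_1\oplus\dots\oplus\cV_n$. In
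  particular $\Sc$ is unique in $\Omega$ up to a scalar.
\item[(iv)] One can take $\Sc=\sum_{k=0}^n x_kA_{2n-2k}$, where
  \[
    x_k=2^{-k}k!\binom{2n}{2k}\,
    \frac{d^{2k}}{du^{2k}}\Big(\frac{u}{\sinh u}\Big)^{2n+1}\bigg|_{u=0}.
  \]
\item[(v)] With this normalization and $\kappa=(-1)^n(2n)!/2^n$,
  \[
    h(\Sc)=\kappa\prod_\alpha(H_\alpha+\rho_\alpha),\qquad
    h(\Sc^2)=\kappa^2\prod_\alpha(H_\alpha+\rho_\alpha)^2 .
  \]
\end{enumerate}
\end{theo}

The constant $\kappa$ is omitted in \cite{ABF}.

\section{On a single identity\label{s:key}}

Let $\Lambda$ be the Grassmann algebra on $\theta^1,\dots,\theta^{2n}$ and
one more generator $\eta$. We compute in the \emph{ordinary} tensor product
$\Lambda\otimes\cU$, where $\Lambda$ commutes with $\cU$ and the even
elements of $\Lambda$ are central. Put
\[
  X=\sum_b\theta^b\sigma_b,\qquad
  q=-\sum_{b,c}g_{bc}\theta^b\theta^c
   =2\sum_\alpha\theta^\alpha\theta^{\bar\alpha}.
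\]
If $\theta^I$ is the increasing product of the $\theta^b$ for $b\in I$, then
$X^m=\sum_{|I|=m}\theta^I[I]$.

Fix an index $a$. The operator $D=\eta\,\partial/\partial\theta^a$ is a
derivation of $\Lambda\otimes\cU$, and
\[
  DX=Y:=\eta\sigma_a,\qquad Dq=2s,\qquad s:=-\sum_cg_{ca}\theta^c\eta .
\]
From (\ref{e:rel}) we get $[X,Y]=\sum_b\theta^b\eta\,\sigma_{ba}$, and then
\begin{equation}
  [X,[X,Y]]=-\sum_{b,c}\theta^c\theta^b\eta\,
  (g_{cb}\sigma_a+g_{ca}\sigma_b)=qY-sX .
  \label{e:double}
\end{equation}

For $m\ge0$, put $\nu=(m+1)/2$ and define a polynomial $f_m(x,t)$ by
\[
  f_m(x,r^2)=\prod_{k=1}^m\big(x+(k-\nu)r\big).
\]
This makes sense because the product is even in $r$. The first cases are $1$,
$x$, $x^2-t/4$ and $x^3-tx$, and $f_{2n}(X,q)$ is the product
(\ref{e:product}).

\begin{prop}\label{p:key}
For every $m\ge0$,
\begin{equation}
  D\big(Xf_m(X,q)\big)=\frac{m+1}{2}\,\big\{Y,f_m(X,q)\big\}.
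  \label{e:key}
\end{equation}
\end{prop}

\proof Write $f=f_m$ and $F=xf$, and consider the polynomial
\[
  P(x,y,t)=\frac{F(x,t)-F(y,t)}{x-y}-\nu\big(f(x,t)+f(y,t)\big).
\]
Let $L$ and $R$ be the commuting operators of left and right multiplication
by $X$. The Leibniz rule gives $D(X^k)=\sum_{i+j=k-1}L^iR^jY$, so
\begin{equation}
  DF(X,q)-\nu\{Y,f(X,q)\}=P(L,R,q)\,Y+2s\,\partial_tF(X,q).
  \label{e:diff}
\end{equation}

With $r=x-y$ we have
\[
  rP(x,y,r^2)=(x-\nu r)f(x,r^2)-(y+\nu r)f(y,r^2)=0,
\]
since both terms equal $\prod_{k=1}^{m+1}(y+(k-\nu)r)$. Therefore
\[
  P=\big(t-(x-y)^2\big)\,G(x,y,t)
\]
for a polynomial $G$. Set $y=x$ and multiply by $x$. As $F$ is homogeneous of
degree $2\nu$ when $t$ is given degree $2$, Euler's relation yields
\[
  t\,xG(x,x,t)=x\,\partial_xF-2\nu F=-2t\,\partial_tF .
\]
Thus $xG(x,x,t)=-2\,\partial_tF$ as polynomials. Now (\ref{e:double}) reads
$(q-(L-R)^2)Y=sX$, whence
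\[
  P(L,R,q)\,Y=G(L,R,q)(sX)=sXG(X,X,q)=-2s\,\partial_tF(X,q).
\]
So (\ref{e:diff}) vanishes.\qed

It remains to compare coefficients. Expand
\[
  f_m(X,q)=\sum_{|I|=m}\theta^Iw_I,\qquad
  Xf_m(X,q)=\sum_{|J|=m+1}\theta^Jw'_J .
\]
Since $f_m$ is monic in $x$, both $w_I$ and $w'_I$ are equal to $[I]$ plus a
combination of brackets obtained from it by deleting pairs
$\alpha,\bar\alpha$. In particular the $w_I$ form a basis of $\Omega$, and
$w_I$ has the weight and the parity of $[I]$.

\begin{prop}\label{p:action}
The fermionic generators act on this basis by
\begin{equation}
  \sigma_a\act w_I=
  \begin{cases}
    0&\text{if } a\in I,\\[1mm]
    \pm\dfrac{2}{|I|+1}\,w'_{I\cup\{a\}}&\text{if } a\notin I .
  \end{cases}
  \label{e:action}
\end{equation}
\end{prop}

\proof Moving $\eta$ past $\theta^I$ costs $(-1)^m$, so
$\{Y,f_m(X,q)\}=\eta\sum_I\theta^I\,(\sigma_a\act w_I)$. The left side of
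(\ref{e:key}) is $\eta\sum_{J\ni a}\pm\,\theta^{J\setminus\{a\}}w'_J$.\qed

\noindent{\bf Corollary:} {\em Parts (i) and (ii) of the theorem hold, with
$\Sc$ defined by}
\begin{equation}
  \prod_{i=1}^n\Big(X^2-\frac{(2i-1)^2}{4}\,q\Big)
  =\theta^1\theta^{\bar1}\cdots\theta^n\theta^{\bar n}\;\Sc .
  \label{e:sc}
\end{equation}

Indeed, (\ref{e:action}) shows that $\Omega$ is stable under the $\sigma_a$,
which generate $osp(1|2n)$. The element $\Sc$ is $\pm w_{\{1,\dots,2n\}}$, so
it is even and nonzero, and the first case of (\ref{e:action}) gives
$\{\sigma_a,\Sc\}=0$ for all $a$.

\section{On the summands of $\Omega$\label{s:omega}}

Let $I_j$ consist of all indices except $\bar1,\dots,\bar j$, and put
$v_j=w_{I_j}$. This vector has weight $\varpi_j$. Note that every weight of
$\Omega$ has all its coordinates in $\{0,\pm1\}$.

\begin{prop}\label{p:hw}
The vector $v_j$ is a highest weight vector. Its multiples are the only
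vectors of weight $\varpi_j$ in $\Omega$ killed by
$\sigma_1,\dots,\sigma_n$.
\end{prop}

\proof By (\ref{e:action}), $v_j$ is killed by every $\sigma_\alpha$, and by
$\sigma_{\bar\beta}$ for $\beta>j$. It is therefore killed by
$\sigma_{\alpha\,\overline{\alpha+1}}$ for $\alpha>j$. For $\alpha\le j$, the
weight of $\sigma_{\alpha\,\overline{\alpha+1}}\act v_j$ has a coordinate
equal to $2$, so this vector vanishes too.

Now let $w=\sum c_Iw_I\ne0$ have weight $\varpi_j$ and be killed by all the
$\sigma_\alpha$. Choose $I$ of maximal size with $c_I\ne0$. If
$\alpha\notin I$, then (\ref{e:action}) shows that $[I\cup\{\alpha\}]$ has
the nonzero coefficient $\pm2c_I/(|I|+1)$ in $\sigma_\alpha\act w$. So $I$
contains $1,\dots,n$, and its weight forces $I=I_j$. Thus $w\mapsto c_{I_j}$
is injective on the space of vectors in question.\qed

The use of the top-degree term in this proof follows \cite{Gor}.

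\begin{prop}\label{p:dec}
Part (iii) of the theorem holds, and $v_j$ generates the summand $\cV_j$.
\end{prop}

\proof The highest weight of a composition factor of $\Omega$ is a weight of
$\Omega$ that is dominant for $sp(2n)$, hence is one of the $\varpi_j$. The
Casimir $C$ acts on $\cV_j$ by $j(2n+1-j)$, and these numbers are distinct
for $0\le j\le n$. The generalized eigenspaces of $C$ therefore give a
decomposition $\Omega=\bigoplus_jE_j$ in which all composition factors of
$E_j$ are copies of $\cV_j$.

We have $v_j\in E_j$, because $v_j$ is a highest weight vector. Since
$\varpi_j+\epsilon_\alpha$ is not a weight of $\cV_j$, every vector of weight
$\varpi_j$ in $E_j$ is killed by all the $\sigma_\alpha$. By Proposition
\ref{p:hw} this weight space is a line. So $E_j$ has exactly one composition
factor.\qed

\section{On the rest of $\cU$\label{s:whole}}

For completeness we include a companion result of \cite{ABF}, with an
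argument in the spirit of \cite{Gor}. It is not used in the proof of the
theorem. Here, and only here, we quote the fact that finite dimensional
$osp(1|2n)$-modules are completely reducible \cite{DH}.

\begin{prop}
Under $\act$, the algebra $\cU$ is a direct sum of finite dimensional simple
modules.
\end{prop}

\proof On $sp(2n)$ the action $\act$ is the adjoint action, so a homogeneous
$u\in\cU$ lies in a finite dimensional graded $sp(2n)$-submodule $E$. By PBW,
the module generated by $E$ is the sum of the $2^{2n}$ spaces
$(\sigma_{a_1}\cdots\sigma_{a_m})\act E$ with $a_1<\dots<a_m$. It is thus
finite dimensional, hence a sum of simple modules. So $\cU$ is a sum, and
therefore a direct sum, of finite dimensional simple modules.\qed

\section{On the Scasimir itself\label{s:sc}}

\subsection{On its coefficients}

The coefficient of $\theta^1\theta^{\bar1}\cdots\theta^n\theta^{\bar n}$ in
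$q^kX^{2n-2k}$ is $2^kk!\,A_{2n-2k}$. Expanding (\ref{e:sc}), we find
\begin{equation}
  \Sc=\sum_{k=0}^nx_kA_{2n-2k},\qquad
  x_k=(-1)^k\,2^{-k}k!\;e_k\big(1^2,3^2,\dots,(2n-1)^2\big),
  \label{e:coeff}
\end{equation}
where $e_k$ is the elementary symmetric polynomial. For example,
$(z^2-1)(z^2-9)(z^2-25)=z^6-35z^4+259z^2-225$ gives, for $n=3$,
\[
  \Sc=A_6-\frac{35}{2}A_4+\frac{259}{2}A_2-\frac{675}{4}.
\]

To put (\ref{e:coeff}) in the form (iv), substitute $e^{2u}=1+\tau$ in a
residue:
\begin{align*}
  \frac{d^{2n}}{du^{2n}}\,e^{zu}\Big(\frac{u}{\sinh u}\Big)^{2n+1}\bigg|_{u=0}
  &=(2n)!\;\mathop{\rm Res}_{u=0}\frac{e^{zu}\,du}{(\sinh u)^{2n+1}}\\
  &=(2n)!\,4^n\mathop{\rm Res}_{\tau=0}
    \frac{(1+\tau)^{(z+2n-1)/2}\,d\tau}{\tau^{2n+1}}
   =\prod_{i=1}^n\big(z^2-(2i-1)^2\big).
\end{align*}
Comparing the coefficients of $z^{2n-2k}$ proves (iv).

The sum rule of \cite{ABF} is the case $z=1$ of this formula. In the
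oscillator realization $[\sigma_a,\sigma_b]=-\frac12g_{ab}$ one has
$X^2=q/4$, so the first factor of (\ref{e:sc}) vanishes.

\subsection{On its square}

For (v) we use the known argument with Verma modules \cite{Gor}. The constant
then comes from (\ref{e:coeff}).

\begin{prop}
Part (v) of the theorem holds.
\end{prop}

\proof Put $p=h(\Sc)$. Give $\sigma_a$ degree $1$ and $\sigma_{ab}$ degree
$2$. Reordering in a PBW basis never raises this degree, so $p$ has degree at
most $n$ as a polynomial in the $H_\alpha$.

Let $M$ be the Verma module generated by an even vector $v$ of weight
$\lambda$. By (ii), $\Sc$ acts as $p(\lambda)$ on the even part of $M$ and as
$-p(\lambda)$ on the odd part. Hence a highest weight vector $w\in M$ of
weight $\mu$ gives $p(\mu)=(-1)^{|w|}p(\lambda)$. We use two such vectors.

If $\alpha<n$ and $k=\lambda_\alpha-\lambda_{\alpha+1}+1$ is a positive
integer, take $w=(\sigma_{\alpha+1\,\bar\alpha})^kv$. It is killed by
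$\sigma_{\alpha\,\overline{\alpha+1}}$ by the usual $sl(2)$ calculation, and
the other simple root vectors commute with $\sigma_{\alpha+1\,\bar\alpha}$.
This vector is even, and $\mu+\rho$ is $\lambda+\rho$ with coordinates
$\alpha$ and $\alpha+1$ exchanged.

If $k=\lambda_n$ is a nonnegative integer, take $w=\sigma_{\bar n}^{2k+1}v$.
From $\{\sigma_n,\sigma_{\bar n}\}=-H_n$ one gets, by induction,
\[
  \sigma_n\sigma_{\bar n}^{2i+1}v=(i-\lambda_n)\,\sigma_{\bar n}^{2i}v,\qquad
  \sigma_n\sigma_{\bar n}^{2i+2}v=(i+1)\,\sigma_{\bar n}^{2i+1}v .
\]
So $\sigma_n$ kills $w$, and the other simple root vectors commute with
$\sigma_{\bar n}$. This vector is odd, and $\mu+\rho$ is $\lambda+\rho$ with
its last coordinate negated.

Each of these conditions on $\lambda$ defines a Zariski dense set. As a
polynomial in the $\lambda_\alpha+\rho_\alpha$, then, $p$ is symmetric and is
odd in each variable. Its degree forces
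$p(\lambda)=\kappa\prod_\alpha(\lambda_\alpha+\rho_\alpha)$ for some constant
$\kappa$. On the trivial module $\Sc$ acts by $x_n$, so
\[
  \kappa\,2^{-n}(2n-1)!!=p(0)=x_n=(-1)^n2^{-n}n!\,\big((2n-1)!!\big)^2 .
\]
This gives $\kappa=(-1)^n(2n)!/2^n$. Finally, $\Sc^2$ acts on $M$ by
$p(\lambda)^2$, so $h(\Sc^2)=p^2$.\qed

In particular $\Sc$ is not central. On a highest weight module with even
highest weight vector and $p(\lambda)\ne0$, the operator $\Sc/p(\lambda)$ is
the parity operator.

\end{document}
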